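\documentclass[oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\interior}{int}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}

\title[Cutting boundaries into punctured graphs]{Cutting Boundaries of
Hyperbolic Groups into Punctured Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

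\begin{abstract}
Hoda and \'Swi\k{a}tkowski proved that the Gromov boundary of a 1-ended,
non-Fuchsian hyperbolic group is a tree of graphs exactly when the rigid
cluster factors of its Bowditch JSJ splitting are virtually free, and that the
boundary is then a regular tree of 2-connected graphs. We give a short proof of
this theorem. The boundary is mapped to circles and to compactified Cayley
trees, and a single recursion cuts it, along finite fibres of these maps, into
punctured Whitehead graphs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Which compact spaces are Gromov boundaries of hyperbolic groups, and what does
the boundary say about the group? Hoda and \'Swi\k{a}tkowski \cite{HS} settled
the second question for \emph{trees of graphs}, the spaces obtained from finite
graphs by performing connected sums at a dense set of points and passing to a
limit. A tree of graphs is \emph{regular} when the sums are governed by a finite
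set of rules. (Full definitions are in Section~\ref{sec:trees}.) The purpose of
this paper is to give a much shorter proof of their main theorem.

Let $G$ be a 1-ended hyperbolic group which is not cocompact Fuchsian. Its
Bowditch JSJ tree $T_G$ \cite{Bo1} is bipartite, in the form used in \cite{HS}.
The \emph{white} vertices have 2-ended stabilizers, and each \emph{black} vertex
is either \emph{flexible} or \emph{rigid}. Consider the equivalence relation on
rigid vertices generated by being at distance 2. The subtree spanned by one
class is a \emph{rigid cluster}, and its stabilizer is a \emph{rigid cluster
factor} of $G$. A finite graph is called \emph{2-connected} if it is connected,
has more than one point, and is not disconnected by removing any point.

\begin{mainthm}\label{thm:A}
For a 1-ended hyperbolic group $G$ which is not cocompact Fuchsian, the
following are equivalent:
\begin{enumerate}
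\item $\partial G$ is homeomorphic to a tree of graphs;
\item $\partial G$ is homeomorphic to a regular tree of 2-connected graphs;
\item all rigid cluster factors of $G$ are virtually free;
\item every subcontinuum of $\partial G$ with more than one point contains
uncountably many local cutpoints of $\partial G$.
\end{enumerate}
\end{mainthm}

The equivalence of (1), (2) and (3) is Theorem~A of \cite{HS}. Condition (4) is
implicit in the proof of (1)$\Rightarrow$(3) given there, and our proof of that
implication is a condensed form of theirs. Continua with property (4) are known
in continuum theory as totally regular curves; see \cite{BNT}.

The new part is the proof of (3)$\Rightarrow$(2), which takes up Sections~6--13
of \cite{HS}. There one builds an abstract regular tree of graphs, regroups its
pieces three times, and matches the outcome with a description of $\partial G$
coming from the splitting. The matching rests on uniqueness statements for
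decorated spaces, with separate cases for orientable and non-orientable factors
and edge groups. We work inside $\partial G$ from the start, so nothing has to
be matched. There are three ingredients.
\begin{itemize}
\item Each flexible vertex gives a map from $\partial G$ onto a circle. Each
virtually free factor gives a map from $\partial G$ to a compactified Cayley
tree, obtained by laying the adjacent circles along axes. We cut $\partial G$
along the fibres over midpoints of edges of the trees, and over endpoints of
arcs in the circles.
\item Each arc is chosen so short that its preimage is at most twice as large as
its central fibre. This one inequality makes the pieces shrink.
\item Two edges may be glued when their \emph{oriented} circles are in the same
$G$-orbit. This one rule covers all the orientability cases.
\end{itemize}

Several ideas come from earlier work. The graphs we use are essentially the
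extended Whitehead graphs and $\theta$-graphs of \cite{HS}, where Jason Manning
is credited with suggesting Whitehead graphs. The description of Whitehead
graphs by lines in a tree, and their relation to boundaries, are found in
\cite{Ot,Bo2,CM}. Lemma~\ref{lem:recognition} is a version of
\'Swi\k{a}tkowski's theorem on tree decompositions \cite[Theorem~3.B.10]{Sw},
and Lemma~\ref{lem:sides} is standard (compare \cite[Section~1]{Bo1}); we prove
both. No result of \cite{HS} is used. Apart from basic hyperbolic geometry, we
quote Bowditch's description of the JSJ splitting, the Stallings--Dunwoody
characterization of virtually free groups, Whitehead's cut vertex lemma, and the
metrizability of limits of tree systems.

\subsection{Examples}
Glue $k\ge3$ compact hyperbolic surfaces, each with one boundary circle, along
their boundaries. For the resulting group the relevant Cayley tree is a line,
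$k$ circles are laid along it, and the boundary is cut into punctured copies of
the $\theta$-graph with $k$ edges. In the example $G_2$ of \cite{HS}, surfaces
are attached to the free group $\langle a,b\rangle$ along $a$, $b$ and
$aba^{-1}b^{-1}$. Six axes pass through each vertex of the 4-valent Cayley tree,
and the pieces are punctured copies of the complete graph on four vertices. The
proof makes no distinction between these two situations.

\subsection{Organization of the paper}
Section~\ref{sec:trees} recalls trees of graphs and gives a criterion for
recognizing them. Section~\ref{sec:jsj} collects what we need about the JSJ
splitting. The implications (1)$\Rightarrow$(4)$\Rightarrow$(3) are proved in
Section~\ref{sec:nec}. In Section~\ref{sec:white} we write down the rules for a
regular tree of graphs associated to $G$, and in Section~\ref{sec:proof} we
prove (3)$\Rightarrow$(2). The implication (2)$\Rightarrow$(1) is trivial.

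\section{Tree systems and trees of graphs}\label{sec:trees}

The definitions below are those of \cite{HS}, except that we do not subdivide
the edges of the underlying tree of a tree system. An indexed family of subsets
of a compact metric space is \emph{null} if, for each $\delta>0$, only finitely
many of its members have diameter greater than $\delta$.

\subsection{Tree systems and their limits}
A \emph{tree system} $\Theta$ consists of a countable tree $\cT$, a compact
metric space $K_t$ for each vertex $t$, and, for each edge $[t,s]$, a nonempty
compact set $\Sigma_{ts}=\Sigma_{st}$ embedded in both $K_t$ and $K_s$. For each
$t$, the sets $\Sigma_{ts}\subset K_t$, called \emph{peripherals}, must be
pairwise disjoint and form a null family.

As a set, the \emph{limit} $\lim\Theta$ consists of the spaces $K_t$, glued
along the peripherals, together with the ends of $\cT$. For a finite subtree
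$F$, let $K_F$ be the compact space obtained by gluing the $K_t$ with $t\in F$.
Let $K_F^*$ be its quotient in which each $\Sigma_{ts}$ with $t\in F$ and
$s\notin F$ is collapsed to a point. Extend the quotient map to a map
\[ f_F\colon\lim\Theta\to K_F^* \]
by sending all spaces $K_r$ and all ends lying beyond such an edge $[t,s]$ to
the image of $\Sigma_{ts}$. The limit carries the coarsest topology making all
the $f_F$ continuous. The spaces $K_F^*$ and $\lim\Theta$ are compact and
metrizable \cite[Sections~1.C and~1.D]{Sw}.

\subsection{Trees of graphs and regular trees of graphs}
Graphs are finite, may have loops and multiple edges, and are identified with
their realizations. Let $\Gamma$ be a nonempty graph without isolated vertices.
Choose a family of pairwise disjoint closed sets with dense union, consisting of
a small star around each vertex and of arcs in the interiors of edges. The
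complement of their interiors is the \emph{punctured graph} $\Gamma^\circ$. It
does not depend on the family, up to a homeomorphism of $\Gamma$ preserving each
oriented edge. The frontiers of the stars are its \emph{V-peripherals}, and the
frontiers of the arcs are its \emph{E-peripherals}. We identify the V-peripheral
at a vertex $b$ with the link $\Lk(b)$. Collapsing each peripheral of
$\Gamma^\circ$ to a point gives a space homeomorphic to $\Gamma$, as one sees by
using the Cantor function on each edge.

\begin{defn}
A \emph{tree of graphs} is the limit of a tree system in which each $K_t$ is a
punctured graph $\Gamma_t^\circ$, and the sets $\Sigma_{ts}\subset K_t$ are
exactly its V- and E-peripherals.
\end{defn}

We write $\bar\eps$ for the reverse of an oriented edge $\eps$. Suppose that
$\Sigma_{ts}$ is an E-peripheral both in an oriented edge $\eps$ of $\Gamma_t$
and in an oriented edge $\eps'$ of $\Gamma_s$. If its two points occur in the
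same order along $\eps$ and along $\eps'$, we say that it has \emph{type}
$(\eps,\eps')$ in $K_t$.

\begin{defn}\label{def:regular}
A \emph{graphical connecting system} $\cR$ consists of
\begin{itemize}
\item a nonempty graph $\Gamma$ without isolated vertices;
\item an involution $a$ of its vertex set, and bijections
$\alpha_b\colon\Lk(b)\to\Lk(a(b))$ with $\alpha_{a(b)}=\alpha_b^{-1}$;
\item a set $\cA$ of pairs of oriented edges, in which every oriented edge
occurs, and which is invariant under $(\eps,\eps')\mapsto(\eps',\eps)$ and
$(\eps,\eps')\mapsto(\bar\eps,\bar\eps')$.
\end{itemize}
It is required that any two components of $\Gamma$ be joined by a chain of
components in which consecutive terms are related by $a$ or by $\cA$. A tree
system of punctured graphs is \emph{compatible} with $\cR$ if:
\begin{enumerate}[label=(C\arabic*)]
\item each $\Gamma_t$ is a copy of a component of $\Gamma$;
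\item each V-peripheral, at a vertex $b$ say, is glued by $\alpha_b$ to a
V-peripheral at $a(b)$;
\item each E-peripheral is glued to an E-peripheral, with type in $\cA$;
\item if $(\eps,\eps')\in\cA$ and $\eps$ is an edge of $\Gamma_t$, then the
peripherals of type $(\eps,\eps')$ in $K_t$ have dense union in
$\eps\cap K_t$.
\end{enumerate}
The limit of such a system is a \emph{regular tree of graphs}. It is a
\emph{regular tree of 2-connected graphs} if the components of $\Gamma$ are
2-connected.
\end{defn}

\subsection{Recognizing the limit of a tree system}

\begin{lem}\label{lem:paste}
Let a compact metric space $Z$ be the union of a closed set $L$ and a null
family of closed sets $Z_i$, each meeting $L$. Let $f$ be a map from $Z$ to a
compact metric space which is continuous on $L$ and on each $Z_i$. If the family
$f(Z_i)$ is null, then $f$ is continuous.
\end{lem}

\begin{proof}
Let $z_n\to z$. It is enough to find a subsequence along which $f(z_n)\to f(z)$.
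This is clear if infinitely many $z_n$ lie in $L$ or in a single $Z_i$.
Otherwise we may assume that $z_n\in Z_{i_n}$ with the $i_n$ distinct. Pick
$z_n'\in Z_{i_n}\cap L$. Then $z_n'\to z$, so $f(z_n')\to f(z)$, while the
distance from $f(z_n)$ to $f(z_n')$ tends to $0$.
\end{proof}

Let $Z$ be a compact metric space and let $\cT$ be a countable rooted tree.
Suppose that to each ordered pair $(t,s)$ of adjacent vertices we have assigned
a closed set $D(t,s)\subset Z$, thought of as the side of the edge $[t,s]$ on
which $s$ lies. If $s$ is farther from the root than $t$, we call $D(t,s)$ the
\emph{far side} of the edge and $D(s,t)$ its \emph{near side}. Consider the
following conditions.
\begin{enumerate}[label=(D\arabic*)]
\item $D(t,s)\cup D(s,t)=Z$, and $\Sigma_{ts}:=D(t,s)\cap D(s,t)$ is nonempty.
\item For each $t$, the sets $D(t,s)$ are pairwise disjoint.
\item The far sides form a null family.
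\end{enumerate}
The first two conditions give
\begin{equation}\label{eq:nest}
D(s,r)\subset Z\setminus D(s,t)\subset D(t,s)
\qquad\text{for each path } t,s,r \text{ in } \cT .
\end{equation}
So far sides decrease along paths from the root, and two edges which are not on
a common such path have disjoint far sides.

\begin{lem}\label{lem:recognition}
If \textup{(D1)--(D3)} hold, then the spaces $K_t=\bigcap_s D(s,t)$, with the
peripherals $\Sigma_{ts}$, form a tree system $\Theta$ whose limit is
homeomorphic to $Z$.
\end{lem}

\begin{proof}
By \eqref{eq:nest} we have $\Sigma_{ts}\subset K_t$, and $K_r\subset D(t,s)$ for
every vertex $r$ on the same side of $[t,s]$ as $s$. Hence
$K_t\cap K_s=\Sigma_{ts}$ if $t,s$ are adjacent. If they are distinct and not
adjacent, then $K_t\cap K_s=\emptyset$, by (D2) at a vertex between them. The
peripherals of $K_t$ are disjoint and null by (D2) and (D3). So $\Theta$ is a
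tree system, and $\bigcup K_t\subset Z$ is the result of gluing its spaces.

Suppose that $z\in Z$ lies in no $K_t$. Then each vertex $t$ has a neighbour $s$
with $z\notin D(s,t)$. Moving from $t$ to $s$ repeatedly, starting at the root,
we never backtrack, by (D1). We get a ray all of whose far sides contain $z$.
Conversely, by (D3), the far sides along any ray from the root have exactly one
common point. By \eqref{eq:nest} this point is in none of the near sides along
the ray, hence in no $K_t$. Different rays give different points, by (D2). We
thus obtain a bijection $Z\to\lim\Theta$.

For a finite subtree $F$, the space $Z$ is the union of $K_F$ and the null
family of sets $D(t,s)$ with $t\in F$, $s\notin F$. Viewed as a map on $Z$, the
map $f_F$ is continuous on $K_F$ and constant on each of these sets, so it is
continuous by Lemma~\ref{lem:paste}. Our bijection is therefore continuous.
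Since $Z$ is compact and $\lim\Theta$ is Hausdorff, it is a homeomorphism.
\end{proof}

\section{The Bowditch JSJ splitting, its hubs and its circles}\label{sec:jsj}

From now on $G$ is as in Theorem~\ref{thm:A}, and $Z=\partial G$ with a fixed
visual metric. If $x$ is a vertex or an edge of a $G$-tree, we write $G(x)$ for
its stabilizer and $\Lambda(x)\subset Z$ for the limit set of $G(x)$. A point
$z$ is a \emph{local cutpoint} if $Z\setminus\{z\}$ has at least two ends.

\subsection{The splitting and its hubs}
The space $Z$ is a locally connected continuum without cutpoints
\cite{BM,Swa}. We use the following properties of $T_G$, due to Bowditch
\cite[Section~5, in particular Theorem~5.28]{Bo1}.
\begin{enumerate}[label=(B\arabic*)]
\item The action of $G$ on $T_G$ is minimal, preserves the three kinds of
vertices, and has finite quotient. Stabilizers of edges and of white vertices
are 2-ended, and stabilizers of black vertices are non-elementary.
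\item All but countably many local cutpoints of $Z$ lie in the sets
$\Lambda(v)$ with $v$ flexible.
\item If $v$ is flexible, then $\Lambda(v)$ embeds in a circle as a Cantor set,
in such a way that $e\mapsto\Lambda(e)$ is a bijection from the edges at $v$ to
the pairs of endpoints of complementary intervals.
\end{enumerate}

Delete from $T_G$ the flexible vertices and the open edges at them. We call the
remaining components \emph{hubs}. A hub is either a single white vertex, or a
rigid cluster together with the adjacent white vertices. In the second case its
stabilizer is the corresponding rigid cluster factor. Since 2-ended groups are
virtually free, \emph{condition \textup{(3)} says exactly that all hubs have
virtually free stabilizers.}

Let $T$ be the tree obtained from $T_G$ by collapsing each hub to a vertex.
Every edge of $T$ joins a hub to a flexible vertex. The action of $G$ on $T$ is
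minimal, with finite quotient and 2-ended edge stabilizers. The vertex
stabilizers are therefore quasiconvex \cite[Proposition~1.2]{Bo1}, so that
$\Lambda(w)=\partial G(w)$ for each vertex $w$. They are also infinite, so
$\Lambda(w)\ne\emptyset$.

\begin{lem}\label{lem:sides}
One can assign, $G$-equivariantly, a closed set $Z(w,w')\subset Z$ to each
ordered pair of adjacent vertices of $T$, so that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $Z(w,w')\cup Z(w',w)=Z$ and $Z(w,w')\cap Z(w',w)=\Lambda([w,w'])$;
\item $\Lambda(x)\subset Z(w,w')$ for each vertex $x$ on the same side of
$[w,w']$ as $w'$;
\item for each $w$, the sets $U(w,w'):=Z\setminus Z(w',w)$ partition
$Z\setminus\Lambda(w)$;
\item the sets $Z(w,w')$ with $(w,w')$ pointing away from a given vertex form a
null family.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p$ be an equivariant map from a Cayley graph of $G$ to $T$ which sends
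vertices to vertices and edges linearly onto (possibly trivial) paths. It is
onto, by minimality. Let $Q_e$ be the preimage of the midpoint of an edge $e$,
and $Q_w$ the preimage of the closed $\frac12$-ball about a vertex $w$. The
Cayley graph has finitely many orbits of edges, each with bounded image, so
$G(e)$ acts cocompactly on $Q_e$ and $G(w)$ on $Q_w$. Thus these sets have limit
sets $\Lambda(e)$ and $\Lambda(w)$, and the $Q_e$ are uniformly quasiconvex.

The midpoint of $e=[w,w']$ divides $T$ into two closed halves. Let $H(w,w')$ be
the preimage of the half containing $w'$, and let $Z(w,w')$ be its limit set. A
path can leave $H(w,w')$ only through $Q_e$, so the sets $H(w,w')$ are uniformly
quasiconvex as well. Part (b) and the first half of (a) are clear. If sequences
in $H(w,w')$ and $H(w',w)$ converge to the same point $z\in Z$, then geodesics
joining their terms cross $Q_e$ at points converging to $z$. This proves (a).

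For distinct neighbours $w',w''$ of $w$ we have
$U(w,w'')\subset Z(w,w'')\subset Z(w',w)$. So the sets in (c) are disjoint, and
they miss $\Lambda(w)$ by (b). A geodesic ray to a point $z\notin\Lambda(w)$
eventually avoids $Q_w$, and then stays in a single $H(w,w')$. Thus
$z\in Z(w,w')\setminus\Lambda([w,w'])=U(w,w')$, which proves (c).

In (d) we may take the given vertex to be $p(1)$, since a change of vertex
affects only finitely many edges. A ball about $1$ meets only finitely many
$Q_e$, hence only finitely many of the relevant sets $H(w,w')$. Uniformly
quasiconvex sets far from $1$ have limit sets of small diameter, and (d)
follows.
\end{proof}

\subsection{The circle of a flexible vertex}\label{ss:circles}
Let $v$ be flexible. For each edge $e$ at $v$, collapse the pair
$\Lambda(e)\subset\Lambda(v)$ to a point $x_e$. By (B3) the quotient of
$\Lambda(v)$ is a circle $S_v$. We call the countably many points $x_e$
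\emph{marked}; they are dense in $S_v$. Extend the quotient map to
\[ \pi_v\colon Z\to S_v \]
by sending $Z(v,h)$ to $x_e$, for each edge $e=[v,h]$. This map is continuous by
Lemmas~\ref{lem:sides} and~\ref{lem:paste}. Its fibre over $x_e$ is $Z(v,h)$,
and its fibres over unmarked points are singletons. For $X\subset S_v$ we write
$\widehat X=\pi_v^{-1}(X)$.

If we collapse all the pairs except $\Lambda(e)$, where $e=[v,h]$, we get an arc
$A_e$ with endpoints $\Lambda(e)$ and interior $S_v\setminus\{x_e\}$. The set
$Z(h,v)$ is the union of $\Lambda(v)$ and the sets $Z(v,h')$ with $h'\ne h$. So
in the same way we get a continuous map
\[ \sigma_e\colon Z(h,v)\to A_e, \]
which is the identity on $\Lambda(e)$ and agrees with $\pi_v$ on
$U(h,v)=\pi_v^{-1}(S_v\setminus\{x_e\})$.

An \emph{ordered edge} $\eps$ is an edge $e=[v,h]$ of $T$ together with an
ordering of the pair $\Lambda(e)$. The ordering orients $A_e$, and hence $S_v$.
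We denote the resulting \emph{oriented} circle by $S(\eps)$, and put
$x(\eps)=x_e$. The opposite ordering, $\bar\eps$, gives the opposite
orientation. The group $G$ acts on ordered edges and on oriented circles, with
$S(g\eps)=gS(\eps)$ and $x(g\eps)=gx(\eps)$.

\section{Necessity of the condition on rigid cluster factors}\label{sec:nec}

\begin{proof}[Proof of \textup{(1)$\Rightarrow$(4)} in Theorem~\ref{thm:A}]
Write $Z=\lim\Theta$ for a tree system of punctured graphs. Each vertex $t$
gives a continuous surjection $f_t\colon Z\to K_t^*\cong\Gamma_t$, whose fibres
are singletons except over the countably many collapsed peripherals.

Let $C\subset Z$ be a continuum with more than one point. It is uncountable, so
it contains distinct points $z,z'$ which are in no peripheral. If one of them
lies in some $K_t$, then $f_t(z)\ne f_t(z')$. Otherwise both are ends of $\cT$,
and the same holds for any $t$ on the line joining them. So for some $t$ the
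connected set $f_t(C)$ contains an open interval $I$ in an edge of $\Gamma_t$.

Uncountably many $q\in I$ have a single preimage $\hat q$, which must then lie
in $C$. The preimages of the two components of $I\setminus\{q\}$ are disjoint
open sets. Both accumulate at $\hat q$, since $f_t$ is a closed surjection, and
their union has compact complement in $Z\setminus\{\hat q\}$. Hence $\hat q$ is
a local cutpoint.
\end{proof}

\begin{proof}[Proof of \textup{(4)$\Rightarrow$(3)} in Theorem~\ref{thm:A}]
Let $h$ be a hub. By Lemma~\ref{lem:sides}(a),(b), the set $\Lambda(h)$ meets
each $\Lambda(v)$ with $v$ flexible in at most two points. By (B2) it contains
only countably many local cutpoints of $Z$. So by (4) the components of
$\Lambda(h)=\partial G(h)$ are points. A hyperbolic group with totally
disconnected boundary is virtually free, by the theorems of Stallings and
Dunwoody (see \cite[Section~8]{KB}).
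\end{proof}

\section{Whitehead graphs and the connecting system of
\texorpdfstring{$G$}{G}}\label{sec:white}

In this section and the next we assume condition (3).

\subsection{The Whitehead graph of a hub}
Let $\cH$ be a set of representatives of the finitely many orbits of hubs. For
$h\in\cH$ choose a free subgroup $F_h$ of finite index in $G(h)$; its rank is at
least $1$. For each edge $e$ at $h$, let $w_e$ generate the infinite cyclic
group $F_h\cap G(e)$. The edges at $h$ fall into finitely many $F_h$-orbits,
with representatives $e_1,\dots,e_k$. Choose a basis $B_h$ of $F_h$ minimizing
the sum of the cyclically reduced lengths of $w_{e_1},\dots,w_{e_k}$.

Let $Y_h$ be the Cayley tree of $F_h$ for this basis. We identify its space of
ends with $\Lambda(h)$. For each edge $e$ at $h$, the axis $\ell_e\subset Y_h$
of $w_e$ has ends $\Lambda(e)$. (Different edges may have the same axis.) Since
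$w_e$ fixes $e$ and acts cocompactly on $\ell_e$, each vertex of $Y_h$ lies on
$\ell_e$ for only finitely many $e$.

\begin{defn}
The graph $W_h$ has as its vertices the elements of $B_h^{\pm1}$, that is, the
neighbours of $1$ in $Y_h$. Its edges are those edges $e$ of $T$ at $h$ for
which $1\in\ell_e$. Such an $e$ joins the two neighbours of $1$ on $\ell_e$.
\end{defn}

This graph has no loops. It has one edge from $b^{-1}$ to $c$ for each
occurrence of $bc$ in the cyclic words $w_{e_1},\dots,w_{e_k}$, so it is their
classical Whitehead graph. An ordering of $\Lambda(e)$ directs $\ell_e$, and so
orients the edge $e$ of $W_h$. We thus regard oriented edges of $W_h$ as ordered
edges of $T$. \emph{Every ordered edge of $T$ is a $G$-translate of an oriented
edge of some $W_h$}: move its hub into $\cH$, and then use $F_h$ to make its
axis pass through $1$.

\subsection{Mapping the boundary to a Cayley tree}\label{ss:rho}
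Let $h\in\cH$ and $g\in G$. Translation by $g$ gives a tree $Y=gY_h$ with vertex
set $gF_h$, space of ends $\Lambda(gh)$, and a line $\ell_e$ for each edge $e$
of $T$ at $gh$. Let $\overline Y$ and $\bar\ell_e$ be the compactifications by
ends. For a vertex $y$, let $\St(y)$ be the closed $\frac12$-ball about $y$. The
edges $e$ with $y\in\ell_e$ are exactly the translates $y\eps$ of the edges
$\eps$ of $W_h$.

For each edge $e=[gh,v]$ choose a homeomorphism
$\kappa_e\colon A_e\to\bar\ell_e$ which is the identity on $\Lambda(e)$ and
sends no marked point to the midpoint of an edge of $Y$. This is possible
because there are only countably many marked points. Define
\[
\rho\colon Z\to\overline Y,\qquad
\rho=\mathrm{id}\ \text{ on }\Lambda(gh),\qquad
\rho=\kappa_e\circ\sigma_e\ \text{ on }Z(gh,v).
\]
The $\bar\ell_e$ form a null family in $\overline Y$, since only finitely many
of them meet a given finite subtree. So $\rho$ is continuous, by
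Lemmas~\ref{lem:sides} and~\ref{lem:paste}. Its fibre over an end is a
singleton. Its fibre over a midpoint $m$ has one point for each $e$ with
$m\in\ell_e$.

For a vertex $y$ of $Y$ and an oriented edge $\eps$ of $W_h$, put
\[ I(y,\eps)=\kappa_{y\eps}^{-1}\bigl(\ell_{y\eps}\cap\St(y)\bigr)
   \subset S(y\eps). \]
This is a closed arc with unmarked endpoints, and as a set it does not depend on
the orientation of $\eps$. We have
\begin{equation}\label{eq:star}
\rho^{-1}(\St(y))=\bigsqcup_{\eps}\widehat I(y,\eps),
\end{equation}
with one term for each edge of $W_h$. The terms are disjoint because they lie in
different sets $U(gh,v)$. The closure of $\overline Y\setminus\St(y)$ consists
of disjoint \emph{branches}, one containing $yb$ for each $b\in B_h^{\pm1}$.

\begin{lem}\label{lem:2conn}
Each graph $W_h$ is 2-connected.
\end{lem}

\begin{proof}
Take $g=y=1$. Send the $\rho$-preimage of the branch containing $b$ to the
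vertex $b$ of $W_h$. Send $\widehat I(1,\eps)$ to $I(1,\eps)$, and then by an
orientation-preserving homeomorphism onto $\eps$. This defines a continuous
surjection $Z\to W_h$, so $W_h$ is connected. Each edge has an interior point
with a single preimage, and $Z$ has no cutpoint, so no edge separates $W_h$.

Finally, we apply Whitehead's lemma \cite{Wh}: if a basis minimizes the total
length of a finite list of cyclic words, and their Whitehead graph is connected,
then that graph has no cut vertex. (If $b$ were a cut vertex, take a component
of its complement not containing $b^{-1}$. The Whitehead automorphism defined by
$b$ and this component lowers the total length by the number of edges joining
the component to $b$; see \cite[Proposition~I.4.16]{LS}.)
\end{proof}

\subsection{The connecting system}
Put $\Gamma=\bigsqcup_{h\in\cH}W_h$. The link of a vertex $b$ of $W_h$ is the
set of edges $e$ at $h$ with $[1,b]\subset\ell_e$. Define
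\[
a(b)=b^{-1},\qquad \alpha_b(e)=b^{-1}e,\qquad
\cA=\{(\eps,\bar\eps'):\ S(\eps)\text{ and }S(\eps')
\text{ are in the same $G$-orbit}\}.
\]
Then $\alpha_b$ maps $\Lk(b)$ to $\Lk(b^{-1})$, with inverse $\alpha_{b^{-1}}$.
The set $\cA$ contains each pair $(\eps,\bar\eps)$. It has the two required
symmetries, because reversing the orientation of a circle commutes with the
action of $G$. If two hubs have a common neighbour in $T$, then the graphs of
their representatives are related by $\cA$, since each ordered edge of $T$ has a
translate in $\Gamma$. As $T$ is connected, the chain condition holds. So we
have a graphical connecting system, which we denote by $\cR$.

\section{Cutting the boundary into punctured Whitehead graphs}\label{sec:proof}

By Lemma~\ref{lem:2conn}, the next theorem gives the implication
(3)$\Rightarrow$(2), and so completes the proof of Theorem~\ref{thm:A}.

\begin{thm}\label{thm:main}
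If all rigid cluster factors of $G$ are virtually free, then $\partial G$ is
homeomorphic to the limit of a tree system compatible with $\cR$.
\end{thm}

\subsection{Tagged arcs}
Let $S$ be a circle $S_v$ with an orientation. Call an oriented edge $\eps$ of
$\Gamma$ \emph{admissible} for $S$ if $gS(\eps)=S$ for some $g\in G$. A
\emph{tagged arc} in $S$ is a triple $(J,\eps,g)$, where $gS(\eps)=S$ and
$J\subset S$ is a closed arc with unmarked endpoints, such that the
\emph{centre} $c=gx(\eps)$ is interior to $J$ and
\begin{equation}\label{eq:small}
\diam\widehat J\le 2\diam\pi_v^{-1}(c).
\end{equation}
We call $\eps$ the \emph{tag}. The fibre over $c$ has more than one point, so by
compactness \eqref{eq:small} holds for all sufficiently short arcs around $c$.

\begin{lem}\label{lem:arcs}
Let $I\subset S$ be a closed arc with unmarked endpoints. There is a family of
pairwise disjoint tagged arcs in the interior of $I$ such that:
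\begin{enumerate}[label=\textup{(\alph*)}]
\item their interiors cover all marked points of $I$;
\item for each admissible $\eps$, the endpoints of the arcs with tag $\eps$ are
dense in the set obtained from $I$ by removing the interiors of all the arcs.
\end{enumerate}
\end{lem}

\begin{proof}
Every marked point of $S$ is a possible centre, since each ordered edge of $T$
has a translate in $\Gamma$. For each admissible $\eps$, the possible centres of
arcs with tag $\eps$ form a nonempty set invariant under the stabilizer of $S$.
This stabilizer has index at most 2 in the non-elementary group $G(v)$, so its
orbits in its limit set $\Lambda(v)$ are dense. Hence these centres are dense in
$S$.

List the marked points of $I$ as $x_1,x_2,\dots$, and choose finitely many arcs
at each stage $n=1,2,\dots$, as follows. If $x_n$ is not yet covered, add a
short tagged arc centred at $x_n$, disjoint from the earlier ones. Next,
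consider the components of the part of $\interior I$ which is still uncovered.
In each of them put disjoint tagged arcs, one for each admissible $\eps$.

Then (a) holds. The components considered at stage $n$ miss $x_1,\dots,x_n$, so
their maximal diameter tends to $0$. A point of $I$ which is interior to none of
the arcs lies, for every $n$, in the closure of such a component. This gives
(b).
\end{proof}

\subsection{The recursion}
Fix an orientation of each edge of $\Gamma$, and call it \emph{positive}. For a
closed arc $J$ in a circle, let $J^c$ be the closure of its complement. We build
a rooted tree $\cT$ in countably many \emph{steps}. Each step has a hub $gh$,
with $h\in\cH$, and a \emph{domain} in $Z$.

The initial step has $g=1$, an arbitrary $h=h_0\in\cH$, and domain $Z$. Every
other step is launched by a tagged arc $(J,\eps_0,g)$. Its hub is $gh$, where
$W_h$ is the component of $\Gamma$ containing $\eps_0$, and its domain is
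$\widehat J$. A step consists of the following operations.
\begin{enumerate}[label=(S\arabic*)]
\item Add to $\cT$ a new copy of the tree $Y=gY_h$, with \emph{base vertex} $g$.
Choose the maps $\kappa_e$, and hence $\rho$, as in Subsection~\ref{ss:rho}. In
a non-initial step, choose $\kappa_{g\eps_0}$ so that $J^c$ lies in the interior
of $I(g,\eps_0)$. This can be done because $J^c$ is a compact arc in the
interior of $A_{g\eps_0}$.
\item For each vertex $y$ of $Y$ and each positive edge $\eps$ of $W_h$, apply
Lemma~\ref{lem:arcs} to the arc $I(y,\eps)$ in the oriented circle $S(y\eps)$.
There is one exception: from the arc $I(g,\eps_0)$ we first remove the interior
of $J^c$, and we apply the lemma to the two arcs that remain.
\item Each tagged arc so obtained at $y$ launches a new step. Join $y$ by an
edge to the base vertex of that step.
\end{enumerate}
The root of $\cT$ is the base vertex of the initial step. We assign sides to the
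edges of $\cT$ as follows.
\begin{itemize}
\item The midpoint of an edge of a tree $Y$ divides $\overline Y$ into two
closed halves. The sides of this edge are their $\rho$-preimages.
\item The edge added in (S3) for a tagged arc $J$ has far side $\widehat J$ and
near side $\widehat{J^c}$.
\end{itemize}

\begin{prop}\label{prop:D}
These sides satisfy \textup{(D1)--(D3)}.
\end{prop}

\begin{proof}
Condition (D1) is clear; fibres over midpoints are nonempty because $W_h$ has no
isolated vertex. The sides facing away from a vertex $y$ are the preimages of
the branches at $y$, and the preimages of the arcs placed in the interiors of
the $I(y,\eps)$. (At a non-initial base vertex, these arcs include $J^c$.) They
are pairwise disjoint by \eqref{eq:star}, so (D2) holds, and we may use
\eqref{eq:nest}.

We claim that the domains form a null family. The domain of a step with hub $gh$
contains $\Lambda(gh)$. Indeed, for a non-initial step the fibre over the centre
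of $J$ is $Z(v,gh)$, where $[v,gh]$ is the edge $g\eps_0$. On the other hand,
the domains of the steps it launches lie in sets $U(gh,v')$. So these domains,
and those of all later descendants, miss $\Lambda(gh)$. If neither of two steps
descends from the other, their domains are disjoint. It follows that different
steps have different hubs. It also follows that in a non-initial step the set
$Z(v,gh)$ misses $\Lambda(h_0)$, so that $(v,gh)$ points away from $h_0$, by
Lemma~\ref{lem:sides}(b). The central fibres $Z(v,gh)$ therefore form a null
family, by Lemma~\ref{lem:sides}(d), and the claim follows from
\eqref{eq:small}.

Next, the far sides of the edges of a single tree $Y$ form a null family.
Otherwise, since $Y$ is locally finite, some sequence of halves of $\overline Y$
would converge to an end $\xi$ while the diameters of their preimages stayed
bounded away from $0$. By compactness $\rho^{-1}(\xi)$ would contain two points,
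which it does not.

Finally, each far side is either a domain, or belongs to an edge of a tree $Y$
and lies in the domain of the corresponding step. Given $\delta>0$, only
finitely many domains have diameter greater than $\delta$, and each of their
trees contributes only finitely many far sides of that size. This is (D3).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By Proposition~\ref{prop:D} and Lemma~\ref{lem:recognition}, $Z$ is the limit of
a tree system $\Theta$ over $\cT$. We check conditions (C1)--(C4).

Let $y$ be a vertex of a tree $gY_h$ in $\cT$. Let $I^\circ(y,\eps)$ be what
remains of $I(y,\eps)$ after removing the interiors of all the arcs placed in
it, including $J^c$ in the exceptional case. By \eqref{eq:star}, the space $K_y$
is the disjoint union of the preimages of the sets $I^\circ(y,\eps)$. These sets
contain no marked point, by Lemma~\ref{lem:arcs}(a), so each is homeomorphic to
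its preimage. The removed arcs are disjoint, and they have dense union because
they cover the marked points. Identify $I(y,\eps)$ with the middle third of the
edge $\eps$, preserving orientation. This identifies $K_y$ with $W_h^\circ$. The
V-peripheral at $b$ is the fibre of $\rho$ over the midpoint of $[y,yb]$, and
the E-peripherals are the pairs of endpoints of the removed arcs. Thus (C1)
holds.

Consider the point over the midpoint of $[y,yb]$ which corresponds to an edge
$e$ of $T$. In $K_y$ it is $y^{-1}e\in\Lk(b)$, and in $K_{yb}$ it is
$b^{-1}y^{-1}e\in\Lk(b^{-1})$. So the gluing map is $\alpha_b$, which is (C2).

Now let $(J',\eps',g')$ be a tagged arc placed in $I(y,\eps)$, with $\eps$
positive, so that $S(y\eps)=S(g'\eps')$. In this oriented circle, let $J'$ run
from $p$ to $q$. Then $p$ precedes $q$ along $\eps$ in $K_y$. In $K_{g'}$, the
same peripheral bounds the complementary arc, which runs from $q$ to $p$ inside
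$I(g',\eps')$. So the peripheral has type $(\eps,\bar\eps')$ in $K_y$, and this
pair is in $\cA$. Every E-peripheral belongs to an edge of $\cT$ added in (S3),
so (C3) follows by the symmetries of $\cA$.

Finally, $(\eps,\bar\eps')\in\cA$ exactly when $\eps'$ is admissible for
$S(y\eps)$. So Lemma~\ref{lem:arcs}(b) gives (C4) for positive $\eps$. A
peripheral has type $(\eps,\bar\eps')$ if and only if it has type
$(\bar\eps,\eps')$, so (C4) holds for the opposite orientations too. \qed

\section{Final remarks}

\begin{rmk}
Like the corresponding result in \cite{HS}, Theorem~\ref{thm:main} is explicit:
$\cR$ is read off from the splitting, once free subgroups and minimal bases have
been chosen. It is shown in \cite{HS} that a connecting system determines its
compatible tree system up to isomorphism. We did not need this, because
Theorem~\ref{thm:A} asks for only one compatible system with limit $\partial G$.
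\end{rmk}

\begin{rmk}
If a hub $h$ is a white vertex of degree $k$, then $F_h$ is cyclic, every
$\ell_e$ is the whole of $Y_h$, and $W_h$ is the $\theta$-graph with $k$ edges.
So if $G$ has no rigid vertices, Theorem~\ref{thm:main} exhibits $\partial G$ as
a regular tree of $\theta$-graphs. This is one direction of the complementary
Theorem~B of \cite{HS}. We do not treat its converse here.
\end{rmk}

\begin{thebibliography}{BNT92}

\bibitem[BM91]{BM}
M.~Bestvina and G.~Mess, \emph{The boundary of negatively curved groups},
J. Amer. Math. Soc. \textbf{4} (1991), 469--481.

\bibitem[Bow98a]{Bo1}
B.~H.~Bowditch, \emph{Cut points and canonical splittings of hyperbolic groups},
Acta Math. \textbf{180} (1998), 145--186.

\bibitem[Bow98b]{Bo2}
B.~H.~Bowditch, \emph{Boundaries of strongly accessible hyperbolic groups},
The Epstein birthday schrift, Geom. Topol. Monogr. \textbf{1} (1998), 51--97.

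\bibitem[BNT92]{BNT}
R.~D.~Buskirk, J.~Nikiel and E.~D.~Tymchatyn, \emph{Totally regular curves as
inverse limits}, Houston J. Math. \textbf{18} (1992), 319--327.

\bibitem[CM11]{CM}
C.~H.~Cashen and N.~Macura, \emph{Line patterns in free groups},
Geom. Topol. \textbf{15} (2011), 1419--1475.

\bibitem[H\'S23]{HS}
N.~Hoda and J.~\'Swi\k{a}tkowski, \emph{Trees of graphs as boundaries of
hyperbolic groups}, arXiv:2312.15827.

\bibitem[KB02]{KB}
I.~Kapovich and N.~Benakli, \emph{Boundaries of hyperbolic groups},
Combinatorial and geometric group theory, Contemp. Math. \textbf{296},
Amer. Math. Soc., 2002, 39--93.

\bibitem[LS77]{LS}
R.~C.~Lyndon and P.~E.~Schupp, \emph{Combinatorial group theory},
Springer, 1977.

\bibitem[Ota92]{Ot}
J.-P.~Otal, \emph{Certaines relations d'\'equivalence sur l'ensemble des bouts
d'un groupe libre}, J. London Math. Soc. (2) \textbf{46} (1992), 123--139.

\bibitem[Swa96]{Swa}
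G.~A.~Swarup, \emph{On the cut point conjecture},
Electron. Res. Announc. Amer. Math. Soc. \textbf{2} (1996), 98--100.

\bibitem[\'Swi20]{Sw}
J.~\'Swi\k{a}tkowski, \emph{Trees of metric compacta and trees of manifolds},
Geom. Topol. \textbf{24} (2020), 533--592; arXiv:1304.5064.

\bibitem[Whi36]{Wh}
J.~H.~C.~Whitehead, \emph{On certain sets of elements in a free group},
Proc. London Math. Soc. (2) \textbf{41} (1936), 48--56.

\end{thebibliography}

\end{document}
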